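\documentclass{article}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\overline{\mathcal{I}}{}^{0}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A Short Proof of Exact Recovery by\\ Sparse Truncated Amplitude Flow}
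\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the recovery theorem of Wang, Zhang, Giannakis, Ak\c{c}akaya, and Chen for \emph{sparse truncated amplitude flow} (SPARTA). The theorem states that, given about $k^2\log n$ Gaussian magnitude measurements, SPARTA converges linearly to a $k$-sparse signal $\bx\in\R^n$ whose nonzero entries are at least of order $\|\bx\|_2/\sqrt{k}$. We first show that the initialization already has relative error a small multiple of $1/\sqrt{k}$. At that distance, hard thresholding keeps the true support, and only a small \emph{fixed} set of measurements can receive a wrong sign. Convergence then follows from entrywise bounds on two fixed matrices. No covering argument, restricted isometry property, or uniform estimate of sign errors is needed, and the only concentration tools are the inequalities of Bernstein and McDiarmid. The proof also covers every step size in $(0,2)$ and the default truncation rule. Finally, we show that the probability bound in the original support recovery claim is false for very small $k$, and we prove it under a condition of the right order.
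\end{abstract}

\section{Introduction}\label{sec:intro}

Detectors used in crystallography, microscopy, and astronomy measure the strength of a wave and lose its phase. Recovering a signal from such data is the phase retrieval (PR) problem; see \cite{survey} for an overview. For Gaussian measurements, guarantees are available for convex methods such as PhaseLift \cite{phaselift}, and for nonconvex ones such as alternating minimization \cite{altmin,wald}, Wirtinger flow \cite{wf,twf}, and truncated amplitude flow (TAF) \cite{taf}. If the signal has only $k$ nonzero entries out of $n$, then roughly $k^2$ measurements, up to logarithmic factors, suffice for methods of both types \cite{lv,altmin,clm}.

The SPARTA algorithm of Wang et al.\ \cite{sparta} belongs to the nonconvex family. It estimates the support, computes an orthogonality-promoting initialization on it, and then runs hard thresholded gradient iterations. The proof of its recovery theorem \cite[Theorem 1]{sparta} imports three substantial results: the initialization analysis of TAF \cite[Proposition 1]{taf}, the restricted isometry property (RIP) of Gaussian matrices, and a bound of Soltanolkotabi \cite{pwf} on wrongly estimated signs that is uniform over all sparse error vectors. Uniformity is needed because the analysis takes place in a ball of constant radius, in which the support and the set of wrong signs both move with the iterate. The other analyses of amplitude-based iterations without resampling that we draw on for comparison face the same difficulty. They handle it by uniform bounds on sign errors \cite{wald,copram,htp}, by uniform concentration of sign-weighted matrices \cite{hlv}, or, most recently, by a restricted approximate invertibility condition \cite{cm}.

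We show that this difficulty need not be faced in order to prove the SPARTA theorem. Let $\|\bx\|_2=1$. With the sample size already spent on finding the support, the initialization lies within $\varepsilon/\sqrt{k}$ of $\pm\bx$, for a small constant $\varepsilon$. This has two consequences.
\begin{itemize}
\item The error is much smaller than each nonzero entry of $\bx$, so hard thresholding is simply restriction to the true support.
\item On the support, the sensing vectors $\ba_i$ have length at most $2\sqrt{k}$. Hence $|\ba_i^\top(\bz-\bx)|\le 2\varepsilon$ for \emph{every} $i$, and a sign can be wrong only if $|\ba_i^\top\bx|\le2\varepsilon$. This small set of indices does not depend on the iterate $\bz$.
\end{itemize}
Each iteration therefore multiplies the error by a matrix that is squeezed between two fixed matrices, and the contraction takes a few lines of linear algebra. The sharper initialization bound is itself proved from scratch in half a page.

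Several ingredients have precedents. The division into support recovery, initialization, and contraction is that of \cite{sparta}. The closest relative of our main step is the finite termination result of Cai, Li, Lu, and You \cite{htp} for hard thresholding pursuit. There the support and all the signs are eventually correct, but a uniform contraction estimate is used to reach that point. The value of controlling $\max_i|\ba_i^\top(\bz-\bx)|$ along the iterations is a theme of Ma et al.\ \cite{ma}, who use leave-one-out sequences for it. Analyses of the initialization in \cite{taf,null} also separate the components along $\bx$, which determine the selected measurements, from the orthogonal ones. Our eigenvector estimate is the one-vector case of the Davis--Kahan argument \cite{dk}. Truncation of large weights \cite{twf} and the formula for the mean of a weighted covariance matrix (see, e.g., \cite{xe}) are standard.

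Sections~\ref{sec:prob} and~\ref{sec:alg} recall the model and the algorithm. Section~\ref{sec:main} states the theorem and compares it with the original, one clause of which needs a correction. The proofs occupy Sections~\ref{sec:proof} and~\ref{sec:lower}, and Section~\ref{sec:con} concludes. The Appendix records the two textbook inequalities that we use.

As for notation, vectors and matrices are in boldface, and $\bu_{\cS}$ and $\bM_{\cS\cS}$ denote restrictions to an index set $\cS$. For matrices, $\|\cdot\|_2$ and $\|\cdot\|_F$ are the spectral and Frobenius norms, and $\preceq$ is the semidefinite order. Logarithms are natural, and $g$ always denotes a standard normal variable.

\section{Sparse Phase Retrieval}\label{sec:prob}

Let $n\ge2$, and fix $\bx\in\R^n$ with support $\cS$ of size $k\ge1$. Put $x_{\min}:=\min_{j\in\cS}|x_j|$. We are given $k$, independent sensing vectors $\ba_i\sim\mathcal{N}(\bm{0},\bI_n)$, and the amplitudes
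\begin{equation}\label{eq:model}
\psi_i=|\ba_i^\top\bx|,\qquad 1\le i\le m.
\end{equation}
Since $\bx$ and $-\bx$ produce the same data, errors are measured by
\[
\dist(\bz,\bx):=\min\{\|\bz-\bx\|_2,\ \|\bz+\bx\|_2\}.
\]
SPARTA seeks a $k$-sparse minimizer of the loss $\frac{1}{2m}\sum_{i=1}^m(\psi_i-|\ba_i^\top\bz|)^2$.

\section{Algorithm: Sparse Truncated Amplitude Flow}\label{sec:alg}

The algorithm of \cite{sparta} has three parameters: an integer $N\le m$, a step size $\mu>0$, and a truncation threshold $\gamma\in(0,+\infty]$. Their default values are $N=\lceil m/6\rceil$ and $\mu=\gamma=1$.

\subsection{Sparse Orthogonality-promoting Initialization}

The estimated support $\hat{\cS}$ consists of the indices of the $k$ largest scores
\begin{equation}\label{eq:score}
Z_j:=\frac1m\sum_{i=1}^m\psi_i^2a_{i,j}^2,\qquad 1\le j\le n.
\end{equation}
Let $\cI$ index the $N$ largest of the ratios $\psi_i/\|\ba_{i,\hat{\cS}}\|_2$, and form the $k\times k$ matrix
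\begin{equation}\label{eq:Y}
\bY:=\frac1N\sum_{i\in\cI}\frac{\ba_{i,\hat{\cS}}\,\ba_{i,\hat{\cS}}^\top}{\|\ba_{i,\hat{\cS}}\|_2^2}.
\end{equation}
Let $\tilde{\bz}^0\in\R^n$ be a unit principal eigenvector of $\bY$, padded with zeros outside $\hat{\cS}$. The initial point is $\bz^0:=(\frac1m\sum_i\psi_i^2)^{1/2}\,\tilde{\bz}^0$. As in the analysis of \cite{sparta}, the eigenvector is taken to be exact. Remark~\ref{rem:power} comments on computing it by power iterations.

\subsection{Thresholded Truncated Gradient Stage}

Define the truncated residuals
\[
r_i(\bz):=\big(\ba_i^\top\bz-\psi_i\sgn(\ba_i^\top\bz)\big)\,\one\big\{|\ba_i^\top\bz|\ge\psi_i/(1+\gamma)\big\},
\]
where $\sgn(0)$ may be given any value in $[-1,1]$. Nothing is truncated when $\gamma=+\infty$. The iterates are
\begin{equation}\label{eq:iter}
\bz^{t+1}:=\mathcal{H}_k\Big(\bz^t-\frac{\mu}{m}\sum_{i=1}^m r_i(\bz^t)\,\ba_i\Big),\qquad t=0,1,\ldots,
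\end{equation}
where $\mathcal{H}_k$ retains the $k$ entries of largest modulus and zeroes the rest.

\section{Main Results}\label{sec:main}

The following statement has a free parameter $K\ge k$, which trades measurements for confidence and is not used by the algorithm. The setting of \cite{sparta} is $K=k$.

\begin{theorem}[\bf Exact recovery]\label{thm:main}
For every $C_1\in(0,1]$ and $\nu\in(0,1/2]$, there is a constant $C_0$ with the following property. Let $x_{\min}^2\ge(C_1/k)\|\bx\|_2^2$ in the model \eqref{eq:model}, and let $K\ge k$.
\begin{enumerate}
\item[\rm(a)] If $m\ge C_0kK\log(mn)$, then $\hat{\cS}=\cS$ with probability at least $1-me^{-K/2}-1/m$.
\item[\rm(b)] If $m\ge5N\ge C_0kK\log(mn)$, then with probability at least $1-me^{-K/2}-4/m$ we have $\hat{\cS}=\cS$ and, for all $\mu\in[2\nu,\,2-2\nu]$ and $\gamma\in[1,+\infty]$,
\begin{equation}\label{eq:rate}
\dist(\bz^t,\bx)\le\frac1{10}(1-\nu)^t\|\bx\|_2,\qquad t=0,1,\ldots
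\end{equation}
\end{enumerate}
\end{theorem}

The original theorem \cite[Theorem 1]{sparta} makes a convergence claim and a support claim. The next two remarks compare them with Theorem~\ref{thm:main}.

\begin{remark}[The convergence claim]
The claim in \cite{sparta} is that, for $\gamma=+\infty$ and $\mu$ in some interval $[\underline{\mu},\overline{\mu}]$, the bound \eqref{eq:rate} holds with probability exceeding $1-c_1me^{-c_0k}-7/m$ whenever $m\ge C_2N\ge C_0k^2\log(mn)$. Part (b) with $K=k$ and $\nu=1/4$ proves this in full, with
\[
[\underline{\mu},\overline{\mu}]=[1/2,\,3/2],\qquad c_0=1/2,\qquad c_1=1,\qquad C_2=5,
\]
and with $C_0$ depending only on $C_1$, as it does in \cite{sparta}. Part (b) also admits any fixed $\mu\in(0,2)$, and it admits all three default parameters, including $\gamma=1$.
\end{remark}

\begin{remark}[The support claim]
The claim in \cite{sparta} is that $\hat{\cS}=\cS$ with probability at least $1-6/m$ whenever $m\ge C_0k^2\log(mn)$. Part (a) with $K=\max\{k,4\log m\}$ gives probability at least $1-2/m$ whenever
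\begin{equation}\label{eq:corrected}
m\ge C_0\,k\max\{k,\,4\log m\}\log(mn).
\end{equation}
After enlarging the constant, this proves the original claim for $k\ge\log m$. It also proves it for every $k$ when $m\ge\log^3(mn)$, since this inequality and $m\ge16C_0^2k^2\log(mn)$ multiply to give $m\ge4C_0k\log^2(mn)$. The proof of \cite[Lemma 1]{sparta} itself requires $m\ge\log^3(mn)$, at the step where $\log^2(mn)/m$ is absorbed into $\sqrt{\log(mn)/m}$. Thus \eqref{eq:corrected} covers every case treated by that proof.
\end{remark}

We do not prove the support claim with no additional condition, because in that form it is false.

\begin{proposition}\label{prop:lower}
Let the $k\le n/2$ nonzero entries of $\bx$ have equal modulus. If $n\to\infty$ and $k^2\log(mn)\le m\le k\log m\log n$, then $\Pr(\hat{\cS}=\cS)\to0$.
\end{proposition}

For instance, fix $k$ and take $m=\lfloor\log n\,\log\log n\rfloor$. Then $m/(k^2\log(mn))\to\infty$, and yet support recovery fails with probability tending to one. The proposition also shows that the additional requirement in \eqref{eq:corrected} has the right order for $m\le n$. The convergence claim is not affected, because its probability bound is vacuous when $k$ is much smaller than $\log m$.

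\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By homogeneity, assume $\|\bx\|_2=1$. Set
\[
L:=\log(mn),\qquad \varepsilon:=\min\{\nu,C_1\}/22,\qquad C_0:=(200/\varepsilon)^2 .
\]
Throughout this section $m\ge C_0kKL$, which in particular forces $L\ge1$.

\subsection{Exact Support Recovery}

Apart from the matrix $\bY$, the entire proof concerns the three matrices
\[
\bM_q:=\frac1m\sum_{i=1}^m w_q(\psi_i)\,\ba_i\ba_i^\top,\qquad q=1,2,3,
\]
with weights $w_1(\psi):=1$, $w_2(\psi):=\one\{\psi\le4\varepsilon\}$, and $w_3(\psi):=\min\{\psi^2,4K\}$. The third determines the support, and the first two control the iterations.

\begin{lemma}\label{le:event}
We have $\E\bM_1=\bI$, $\E\bM_2\preceq4\varepsilon\bI$, and $\E\bM_3=\omega\bI+\kappa\bx\bx^\top$ for scalars $\omega$ and $\kappa\ge1/2$. Moreover, with probability at least $1-me^{-K/2}-1/m$:
\begin{enumerate}
\item[\rm P1)] $\|\ba_{i,\cS}\|_2^2\le4K$ for all $i$;
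\item[\rm P2)] all entries of $\bM_q-\E\bM_q$, $q=1,2,3$, have modulus at most $\varepsilon/k$;
\item[\rm P3)] $\big|\frac1m\sum_i\psi_i^2-1\big|\le\varepsilon/(2\sqrt K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $g=\ba_i^\top\bx$ is independent of $\ba_i-g\bx\sim\mathcal{N}(\bm0,\bI-\bx\bx^\top)$. Writing $w=w_q(|g|)$, we get
\[
\E\bM_q=\E[w]\,(\bI-\bx\bx^\top)+\E[wg^2]\,\bx\bx^\top .
\]
This settles $q=1$. For $q=2$, use $\E[wg^2]\le\E[w]=\Pr(|g|\le4\varepsilon)\le4\varepsilon$. For $q=3$, Gaussian integration by parts gives
\[
\kappa=\E[w(g^2-1)]=2\,\E\big[g^2\one\{g^2<4K\}\big]\ge2-\frac{2\,\E[g^4]}{4K}\ge\frac12 .
\]

By Markov's inequality, $\Pr(\|\ba_{i,\cS}\|_2^2>4K)\le e^{-K}\,\E\exp(\|\ba_{i,\cS}\|_2^2/4)=e^{-K}2^{k/2}\le e^{-K/2}$. So P1 fails with probability at most $me^{-K/2}$.

Now fix $q$ and unit vectors $\bu,\bu'$. Put $X_i:=w_q(\psi_i)(\ba_i^\top\bu)(\ba_i^\top\bu')$ and $\tau:=\sup w_q\le4K$. We have $\E[w^4]\le\E[g^8]=105$ and $\E[g^{4p}]=\prod_{j=1}^p(4j-3)(4j-1)\le(4^pp!)^2$. For integers $p\ge2$, H\"older's inequality thus gives
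\[
\E|X_i|^p\le\tau^{p-2}\,\E[w^4]^{1/2}\,\E[g^{4p}]^{1/2}\le\frac{p!}{2}\cdot352\cdot(4\tau)^{p-2}.
\]
By Bernstein's inequality (Lemma~\ref{le:bernstein} with $s=4L$), with probability at least $1-2(mn)^{-4}$,
\[
\big|\bu^\top(\bM_q-\E\bM_q)\bu'\big|\le54\sqrt{L/m}+16\tau L/m .
\]
Since $L/m\le\varepsilon^2/(200^2kK)$, the right side is at most $\varepsilon/k$, and it is at most $\varepsilon/(2\sqrt K)$ if $\tau=1$. Coordinate vectors $\bu,\bu'$ yield P2, while $q=1$ and $\bu=\bu'=\bx$ yield P3. These $3n^2+1$ bounds fail with total probability at most $8n^2(mn)^{-4}\le1/m$.
\end{proof}

Let $\cE$ be the event that P1--P3 hold. On $\cE$ we have $\psi_i^2\le\|\ba_{i,\cS}\|_2^2\le4K$, so the scores \eqref{eq:score} are the diagonal entries of $\bM_3$. For $j\in\cS$ and $l\notin\cS$, P2 gives
\[
Z_j-Z_l\ge\kappa x_j^2-2\varepsilon/k\ge(C_1/2-2\varepsilon)/k>0 .
\]
Hence $\hat{\cS}=\cS$ on $\cE$, which proves part (a).

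\subsection{Accuracy of the Initialization}

To avoid conditioning on the success of the first step, we study the matrix \eqref{eq:Y} built from the true support.

\begin{lemma}\label{le:init}
Suppose $m\ge5N\ge C_0kKL$. Define $\cI$ and $\bY$ with $\cS$ in place of $\hat{\cS}$, and let $\bv$ be a unit principal eigenvector of $\bY$. With probability at least $1-3/m$,
\[
\dist(\bv,\bx_{\cS})\le\varepsilon/(3\sqrt K).
\]
\end{lemma}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. We work in $\R^k$ and write $\bx$ for $\bx_{\cS}$. Put $\bP:=\bI-\bx\bx^\top$ and
\[
\eta:=3\sqrt{L/N}\le\frac{\varepsilon}{29\sqrt{kK}} .
\]
The vectors $\bu_i:=\ba_{i,\cS}/\|\ba_{i,\cS}\|_2$ are independent and uniform on the unit sphere. Let $\xi_i:=\bu_i^\top\bx$. Then $\cI$ indexes the $N$ largest $|\xi_i|$, and $\bY=\frac1N\sum_{i\in\cI}\bu_i\bu_i^\top$. Given $\bm\xi=(\xi_1,\ldots,\xi_m)$, the set $\cI$ is fixed, and the vectors $\bP\bu_i$ are independent and uniform on the spheres of radii $(1-\xi_i^2)^{1/2}$ in $\bx^\perp$. Therefore
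\[
\E[\bY\mid\bm\xi]=\alpha\,\bx\bx^\top+\beta\bP,\qquad
\alpha:=\frac1N\sum_{i\in\cI}\xi_i^2=\bx^\top\bY\bx,\qquad
\beta:=\frac{1-\alpha}{k-1}.
\]

We first separate $\alpha$ from $\beta$. The ratio $\xi_i^2/(1-\xi_i^2)$ is distributed as $g^2/Q$, where $Q\sim\chi^2_{k-1}$ is independent of $g$. The function $F(s):=\Pr(g^2\ge s)$ is convex on $[0,\infty)$, because the density of $g^2$ is decreasing. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\Pr\Big(\xi_i^2\ge\frac32\cdot\frac{1-\xi_i^2}{k-1}\Big)=\E F\Big(\frac32\cdot\frac{Q}{k-1}\Big)\ge F(3/2)>0.22 .
\end{equation}
Apply Lemma~\ref{le:hoeffding} with $s=L$ to the indicators of these $m$ events. With probability at least $1-1/m$, the fraction of them that occur is at least $0.22-\eta\ge1/5$. The inequality defining the events is preserved when $|\xi_i|$ increases, and $N\le m/5$, so it then holds for every $i\in\cI$. Averaging over $\cI$ and using $\alpha+(k-1)\beta=1$, we obtain
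\begin{equation}\label{eq:gap}
\beta\le2\alpha/3,\qquad\alpha\ge1/k\ge6\eta .
\end{equation}

Next, apply Lemma~\ref{le:hoeffding} with $s=L$ twice more, conditionally on $\bm\xi$. The matrices $\bu_i\bu_i^\top$ have Frobenius norm $1$, whereas the vectors $\bu_i\bu_i^\top\bx$ have the smaller norm $|\xi_i|$. So, with probability at least $1-2/m$,
\begin{equation}\label{eq:dev}
\|\bY-\alpha\,\bx\bx^\top-\beta\bP\|_F\le\eta,\qquad\|\bY\bx-\alpha\bx\|_2\le\eta\sqrt\alpha .
\end{equation}

Finally, let $\bY\bv=\lambda\bv$, so that $\lambda\ge\bx^\top\bY\bx=\alpha$. Projecting onto $\bx^\perp$ gives
\[
\lambda\bP\bv=\bP\bY\bP\bv+(\bx^\top\bv)(\bY\bx-\alpha\bx).
\]
By \eqref{eq:dev}, $\|\bP\bY\bP\|_2\le\beta+\eta$, and hence $(\alpha-\beta-\eta)\|\bP\bv\|_2\le\eta\sqrt\alpha$. By \eqref{eq:gap}, $\alpha-\beta-\eta\ge\alpha/6$, so $\|\bP\bv\|_2\le6\eta/\sqrt\alpha\le6\eta\sqrt k$. Since $\dist(\bv,\bx)^2=2-2|\bx^\top\bv|\le2\|\bP\bv\|_2^2$, we conclude that $\dist(\bv,\bx)\le9\eta\sqrt k\le\varepsilon/(3\sqrt K)$.
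\end{proof}

\subsection{Linear Convergence}

The rest of the argument is deterministic.

\begin{lemma}\label{le:contract}
Assume $\cE$, and let $\mu\in[2\nu,\,2-2\nu]$ and $\gamma\in[1,+\infty]$. If $\bz^t$ vanishes outside $\cS$ and $\|\bz^t-\bx\|_2\le\varepsilon/\sqrt K$, then $\bz^{t+1}$ vanishes outside $\cS$ and
\[
\|\bz^{t+1}-\bx\|_2\le(1-\nu)\|\bz^t-\bx\|_2 .
\]
\end{lemma}

\begin{proof}
Write $\bz:=\bz^t$ and $\bh:=\bz-\bx$. Since $|r_i(\bz)|\le\big||\ba_i^\top\bz|-|\ba_i^\top\bx|\big|\le|\ba_i^\top\bh|$, we have $r_i(\bz)=c_i\,\ba_i^\top\bh$ for some $c_i\in[-1,1]$. By P1, $|\ba_i^\top\bh|\le2\varepsilon$ for all $i$. If $\psi_i>4\varepsilon$, then $\ba_i^\top\bz$ has the sign of $\ba_i^\top\bx$ and modulus above $\psi_i/2$. Such a residual is not truncated, and we may take $c_i=1$. Thus $1-2w_2(\psi_i)\le c_i\le1$ for all $i$, and \eqref{eq:iter} reads
\[
\bz^{t+1}=\mathcal{H}_k(\bm d),\qquad\bm d:=\bz-\mu\bG\bh,\qquad
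\bM_1-2\bM_2\preceq\bG:=\frac1m\sum_{i=1}^mc_i\ba_i\ba_i^\top\preceq\bM_1 .
\]
By P2, the $k\times k$ blocks $(\bM_q-\E\bM_q)_{\cS\cS}$ have norm at most $\varepsilon$. With the means in Lemma~\ref{le:event}, this gives
\begin{equation}\label{eq:sandwich}
(1-11\varepsilon)\bI\preceq\bG_{\cS\cS}\preceq(1+\varepsilon)\bI .
\end{equation}

For every $1\le j\le n$, the Cauchy--Schwarz inequality and P2 give
\[
|(\bG\bh)_j|\le\frac1m\sum_{i=1}^m|a_{i,j}|\,|\ba_i^\top\bh|\le\sqrt{(\bM_1)_{jj}\;\bh^\top\bM_1\bh}\le(1+\varepsilon)\|\bh\|_2 .
\]
Hence $\|\bm d-\bx\|_\infty\le4\|\bh\|_2\le4\varepsilon/\sqrt k<x_{\min}/2$, and the $k$ entries of $\bm d$ of largest modulus are exactly those in $\cS$. So $\bz^{t+1}$ vanishes outside $\cS$, and $(\bz^{t+1}-\bx)_{\cS}=(\bI-\mu\bG_{\cS\cS})\bh_{\cS}$. By \eqref{eq:sandwich},
\[
\|\bI-\mu\bG_{\cS\cS}\|_2\le|1-\mu|+11\mu\varepsilon\le1-2\nu+22\varepsilon\le1-\nu .\qedhere
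\]
\end{proof}

We can now prove part (b). The events of Lemmas~\ref{le:event} and~\ref{le:init} hold together with probability at least $1-me^{-K/2}-4/m$. When they do, $\hat{\cS}=\cS$, so $\tilde{\bz}^0$ is the vector $\bv$ of Lemma~\ref{le:init} padded with zeros. By P3 and the inequality $|\sqrt y-1|\le|y-1|$,
\begin{equation}\label{eq:start}
\dist(\bz^0,\bx)\le\frac{\varepsilon}{2\sqrt K}+\frac{\varepsilon}{3\sqrt K}\le\frac{\varepsilon}{\sqrt K}\le\frac1{10}.
\end{equation}
Replacing $\bx$ by $-\bx$ changes neither the iterates nor $\cE$, so we may assume $\dist(\bz^0,\bx)=\|\bz^0-\bx\|_2$. Lemma~\ref{le:contract} and induction on $t$ give \eqref{eq:rate}. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:power}
The bound \eqref{eq:start} leaves room for an error of $\varepsilon/(6\sqrt K)$ in computing $\bv$. On the event of Lemma~\ref{le:init}, the second eigenvalue of $\bY$ is at most $\|\bP\bY\bP\|_2\le\beta+\eta\le5\lambda/6$. Each power iteration therefore multiplies the tangent of the angle to $\bv$ by at most $5/6$.
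\end{remark}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

The reason for the failure is that one large summand can lift a score outside the support above a score inside it. Let $\|\bx\|_2=1$. The hypotheses give $m\to\infty$ and $m^{-1/2}=o(1/k)$. Below, $O_P$ denotes a bound in probability.

Let $i_*$ maximize $\psi_i$, and let $l\notin\cS$ maximize $|a_{i_*,l}|$. The entries $a_{i,j}$ with $j\notin\cS$ are independent of all the amplitudes. Also, the largest of $M$ independent copies of $g^2$, divided by $2\log M$, tends to $1$ in probability as $M\to\infty$. Since $n-k\ge n/2$, with probability tending to one,
\[
\frac1m\psi_{i_*}^2a_{i_*,l}^2\ge\frac{3\log m\log n}{m}\ge\frac3k .
\]
Given the amplitudes and $\ba_{i_*}$, the entries $a_{i,l}$ with $i\ne i_*$ are still independent and standard normal. Thus $\frac1m\sum_{i\ne i_*}\psi_i^2(a_{i,l}^2-1)$ has mean zero and variance at most $6/m$. Moreover, $\frac1m\sum_{i\ne i_*}\psi_i^2=1+O_P(m^{-1/2})$. It follows that $Z_l\ge1+3/k-O_P(m^{-1/2})$.

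On the other hand, for a fixed $j\in\cS$, the score $Z_j$ has mean $1+2x_j^2=1+2/k$ and variance at most $\E[g^8]/m$. Hence $Z_l>Z_j$ with probability tending to one, and in that case $\hat{\cS}\ne\cS$.\qed

\section{Concluding Remarks}\label{sec:con}

At the sample size of the SPARTA theorem, the initialization is accurate enough to fix the support and all but a small, predetermined set of signs. This reduces the theorem to concentration of four explicit matrices.

The argument is specific to that sample size and to the lower bound on $x_{\min}$. It does not reprove the auxiliary result \cite[Lemma 3]{sparta}, which asserts convergence from any sparse point within constant relative distance of $\bx$, using only about $k\log(n/k)$ measurements. That statement is not part of the theorem, and for it the uniform methods cited in Section~\ref{sec:intro} remain the appropriate tools. It would be interesting to find an equally short argument for complex signals, where the phases vary continuously and cannot be fixed in the same way.

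\section*{Appendix: Supporting Lemmas}

\begin{lemma}[Bernstein's inequality {\cite[Theorem 2.10]{blm}}]\label{le:bernstein}
Let $X_1,\ldots,X_m$ be independent real random variables, and let $\sigma,b>0$ satisfy $\E|X_i|^p\le\frac{p!}{2}\sigma^2b^{p-2}$ for all $i$ and all integers $p\ge2$. For every $s>0$, with probability at least $1-2e^{-s}$,
\[
\Big|\frac1m\sum_{i=1}^m(X_i-\E X_i)\Big|\le\sqrt{\frac{2\sigma^2s}{m}}+\frac{bs}{m}.
\]
\end{lemma}

\begin{lemma}[Hoeffding's inequality for vectors]\label{le:hoeffding}
Let $X_1,\ldots,X_M$ be independent random elements of a Euclidean space, with $\|X_i\|\le b_i$ for constants $b_i$. Put $B^2:=\sum_ib_i^2$. For every $s\ge1$, with probability at least $1-e^{-s}$,
\[
\Big\|\sum_{i=1}^M(X_i-\E X_i)\Big\|\le3B\sqrt s .
\]
\end{lemma}

\begin{proof}
We include the standard derivation. Call the left side $f$. Independence gives $\E[f^2]\le B^2$, so $\E f\le B$. McDiarmid's inequality \cite[Theorem 6.2]{blm} states that a function $f$ of independent variables, which changes by at most $\delta_i$ when only the $i$th variable is changed, satisfies $\Pr(f>\E f+y)\le\exp(-2y^2/\sum_i\delta_i^2)$ for $y>0$. Take $\delta_i=2b_i$ and $y=B\sqrt{2s}$, and note that $1+\sqrt{2s}\le3\sqrt s$.
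\end{proof}

\end{document}
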